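\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\cH{\mathcal H}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\gax{\alpha^*}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\pfitem[1]{\par\smallskip\emph{#1}:}

\begin{document}

\title[Short proofs of upper tail estimates]
{Short proofs of the upper tail estimates for randomly induced
subhypergraphs and rooted random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self-contained proofs of the upper tail estimates of
Janson and Ruci\'nski for edges in a random induced subhypergraph and
for rooted subgraphs of a random graph. All the upper bounds come from
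one extremal choice of a set to condition on, and no moments are
estimated. The rooted theorem is proved as a single two-sided
inequality covering all its nontrivial ranges, without using any
result on unrooted subgraph counts.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Gamma_p$ be obtained from a finite set $\Gamma$ by keeping each
element with probability $p$, independently of the others. Given a
family of $k$-element subsets of $\Gamma$, let $X$ be the number of its
members that lie in $\Gamma_p$. Arithmetic progressions in a random set
of integers are counted in this way, and so are copies of a fixed graph
in $G(n,p)$. The upper tail problem is to estimate $\P(X\ge t\,\E X)$
for fixed $t>1$.

For subgraph counts, Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}
found the logarithm of this probability up to a factor $\log(1/p)$, by
bounding a high moment of $X$. Janson and Ruci\'nski \cite{JR} carried
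the method over to hypergraphs with bounded degrees and codegrees, and
to rooted subgraphs, where they discovered a phase transition at a
constant value of $p$. The moment argument was later streamlined by
H\k{a}z{\l}a and Holenstein \cite{HH}, and developed by Harel, Mousset
and Samotij \cite{HMS} into a tool for sharp asymptotics. Warnke
\cite{W1,W2} recovered the missing logarithm for a large class of
hypergraphs, by a longer argument, and \v{S}ileikis and Warnke
\cite{SW} studied thresholds for the concentration of rooted counts.

The only proof of the rooted theorem that we know is the one in
\cite{JR}. Besides an induction on moments, it takes from \cite{JOR} a
theorem on the maximum number of copies of a graph, the unrooted tail
bound with its dependence on $t$, and two lemmas for lower bounds. It
also needs a lower bound for binomial tails and an analysis of $G(n,p)$
conditioned on its number of edges.

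Here we prove all three theorems of \cite{JR} without these
ingredients. We use three lemmas, each proved in a few lines from the
Cauchy--Schwarz inequality, the basic properties of entropy, or nothing
at all. The main one, Lemma~\ref{Lmax}, looks at the set $S$ for which
the condition $S\subseteq\Gamma_p$ makes the tail event most likely,
after a fixed price is charged for each element of $S$. This set is
small unless the tail event is very rare, and it must raise the
expectation of $X$. Every upper bound then follows by checking that
small sets cannot do this. Section~\ref{S:hyp} treats hypergraphs and
Section~\ref{S:root} rooted graphs.

The devices we use have precedents. Choosing a maximal set is the usual
way of making a family spread \cite{ALWZ,KZ}, and a similar step occurs
in presampling in cryptography \cite{CDGS}. We have not seen it applied
to the upper tail problem, but the conclusion of Lemma~\ref{Lmax} can
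also be obtained from moments, and reducing the problem to conditional
expectations is the point of view of \cite{HMS}. The bound in
Lemma~\ref{Lcount} is essentially due to Alon \cite{Alon}, and Friedgut
and Kahn \cite{FK} proved it by entropy. We avoid their use of
Shearer's lemma and linear programming duality by taking the weights
from the entropy box theorem of Balister and Bollob\'as \cite{BB}.
Lemma~\ref{Ltilt} is a standard change of measure, and the two graphs
planted in the lower bound are those of \cite{JOR,JR}.

\section{Edges in a random induced subhypergraph}\label{S:hyp}

Let $\cH$ be a nonempty $k$-uniform hypergraph, possibly with repeated
edges, on a set $\Gamma$ of $N$ vertices. For $0<p<1$ and $t>1$ put
\[
X:=|\cH[\Gamma_p]|,\qquad \mu:=\E X=|\cH|p^k,\qquad A:=\{X\ge t\mu\}.
\]
Let $\Delta_j$ be the largest number of edges through a set of $j$
vertices; thus $\Delta_0=|\cH|$. The following statement combines
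Theorems 2.1 and 2.2 of \cite{JR}.

\begin{theorem}\label{T1}
Let $0<q\le k$, $a_0>0$, $D>0$ and $t>1$ be real numbers. Suppose that
\begin{enumerate}
\item[(i)] $|\cH|\ge a_0N^q$,
\item[(ii)] $\Delta_j\le DN^{q-j}$ for $0\le j\le q$,
\item[(iii)] $\Delta_j\le D$ for $j>q$.
\end{enumerate}
Then, for some $c=c(k,q,a_0,D,t)>0$,
\[
\P(X\ge t\mu)\le\exp\Bigl\{-c\max\bigl(
\mu^{1/q}p^{k(1/\floor q-1/q)},\ \mu^{1/\ceil q}\bigr)\Bigr\}.
\]
If, moreover,
\begin{enumerate}
\item[(iv)] some $\Gamma_0\subseteq\Gamma$ with
$|\Gamma_0|\le C\mu^{1/q}$ spans at least $t\mu$ edges,
\end{enumerate}
then $\P(X\ge t\mu)\ge p^{C\mu^{1/q}}$.
\end{theorem}

Two comments on the statement are in order.
\begin{itemize}
\item For integer $q$ the upper bound is $\exp\{-c\mu^{1/q}\}$. For
$q<1$ the first entry of the maximum is read as $0$.
\item In \cite{JR}, conditions (ii) and (iii) are written with
$O(\cdot)$, and the dependence of $c$ on $k$ and on the implied
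constant $D$ is not displayed.
\end{itemize}

For $S\subseteq\Gamma$, let $\P^S$ and $\E^S$ denote probability and
expectation conditioned on $S\subseteq\Gamma_p$. The \emph{gain} of $S$
is
\begin{equation}\label{gain}
g(S):=\frac{\E^SX}{\mu}=\frac1{|\cH|}\sum_{T\in\cH}p^{-|T\cap S|}.
\end{equation}
The next lemma holds for every $\cH$.

\begin{lemma}\label{Lmax}
If $\P(A)>0$ and $\lambda>1$, then some $S\subseteq\Gamma$ satisfies
\[
\P(A)\le\lambda^{-|S|/k}\qquad\text{and}\qquad g(S)\ge t/\lambda.
\]
\end{lemma}

\begin{proof}
Choose $S$ to maximize $\lambda^{-|S|/k}\,\P^S(A)$. Comparison with the
empty set gives the first inequality, and shows that $\P^S(A)>0$.
Comparison with $S\cup T$, for $T\in\cH$, gives
$\P^{S\cup T}(A)\le\lambda\,\P^S(A)$. Hence
\[
t\mu\,\P^S(A)\le\E^S(X\mathbf 1_A)
=\sum_{T\in\cH}\P^S(T\subseteq\Gamma_p)\,\P^{S\cup T}(A)
\le\lambda\,\P^S(A)\,\E^SX. \qedhere
\]
\end{proof}

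\begin{proof}[Proof of Theorem~\ref{T1}]
The lower bound holds because $\Gamma_0\subseteq\Gamma_p$ implies $A$.
For the upper bound we may assume $\P(A)>0$. Take $S$ from
Lemma~\ref{Lmax} with $\lambda=\sqrt t$, and let $s:=|S|$.

Fix an integer $i$ with $1\le i\le k$, and put
$m_i:=N^{\min(1,q/i)}p^{k/i}$. Group the edges $T$ according to
$j=\min(|T\cap S|,i)$. Group $j$ has at most $s^j\Delta_j$ edges, and
each contributes at most $p^{-jk/i}$ to the sum in \eqref{gain}. By
(i)--(iii), $\Delta_j/|\cH|\le(D/a_0)N^{-\min(j,q)}$, and
$\min(j,q)\ge j\min(1,q/i)$ for $j\le i$. Therefore
\[
\sqrt t\le g(S)
\le1+\sum_{j=1}^i\frac{\Delta_j}{|\cH|}\bigl(sp^{-k/i}\bigr)^j
\le1+\frac D{a_0}\sum_{j=1}^i\Bigl(\frac s{m_i}\Bigr)^j.
\]
Thus $s=\Omega(m_i)$, and $\P(A)\le t^{-s/(2k)}\le e^{-\Omega(m_i)}$.
Since $\mu\le DN^qp^k$, the two entries of the maximum are
$O(m_{\floor q})$ (when $q\ge1$) and $O(m_{\ceil q})$.
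\end{proof}

\section{Rooted copies in a random graph}\label{S:root}

Let $G$ be a graph with an independent set $R$ of $r$ \emph{roots}, and
let $n\ge v(G)$. An \emph{embedding} is an injection
$\phi:V(G)\to[n]$ with $\phi(R)=[r]$, and a \emph{rooted copy} of $G$
is the image of $G$ under an embedding. (The proof is the same if the
bijection $R\to[r]$ is prescribed.) Let $X^R_G$ be the number of rooted
copies contained in $G(n,p)$, and let $\mu$ be its mean. We write
$e_R(G)$ for the number of edges of $G$ that meet $R$.

A \emph{fractional independent set} in a graph $F$ is a vector
$x\in[0,1]^{V(F)}$ with $x_i+x_j\le1$ for all $ij\in E(F)$. The largest
possible value of $\sum_ix_i$ is denoted by $\gax(F)$. With $H$ ranging
over the subgraphs of $G$ that have at least one edge, define
\[
\Psi_H:=n^{v(H-R)}p^{e(H)},\qquad
M:=\min_H\Psi_H^{1/\gax(H-R)},\qquad
m_R(G):=\max_H\frac{e(H)}{v(H-R)}.
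\]
The next result is Theorem 3.1 of \cite{JR}.

\begin{theorem}\label{T2}
Suppose that $e_R(G)>0$ and $t>1$, and put $p_1:=t^{-1/e_R(G)}$ and
$p_2:=t^{-1/e(G)}$. There are $c,C>0$, depending only on $(R,G)$ and
$t$, for which the following statements hold for every $n\ge v(G)$.
\begin{enumerate}
\item[(a)] If $0<p\le n^{-1/m_R(G)}$, then
$\P(X^R_G\ge t\mu)\le e^{-c}$ and, unless \textup{(d)} applies,
$\P(X^R_G\ge t\mu)\ge p^C$.
\item[(b)] If $n^{-1/m_R(G)}\le p\le p_1$, then
\[
p^{CM}\le\P(X^R_G\ge t\mu)\le e^{-cM}.
\]
\item[(c)] If $p_1\le p\le p_2$, then
\[
e^{-C(n+(p-p_1)^2n^2)}\le\P(X^R_G\ge t\mu)\le e^{-c(n+(p-p_1)^2n^2)}.
\]
\item[(d)] If $p_2<p\le1$, then $\P(X^R_G\ge t\mu)=0$.
\end{enumerate}
\end{theorem}

From now on $k:=e(G)$, and all constants, implicit or not, depend only
on $(R,G)$ and $t$. The following comments reduce the theorem to one
inequality.

\begin{enumerate}
\item[(i)] In (d) we have $tp^k>1$, so $t\mu$ exceeds the number of
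rooted copies in $K_n$, and there is nothing to prove. The proviso in
(a) is not stated in \cite{JR}, but it is needed, since the ranges (a)
and (d) can overlap for small $n$. An example is a single edge with one
root, $n=2$, $t=3$ and $p=1/2$.

\item[(ii)] As $R$ is independent, $H-R$ has a vertex, so
$1\le\gax(H-R)\le v(H-R)$. This gives the first inequality in
\begin{equation}\label{Mbounds}
np^k\le M\le np,
\end{equation}
and the second comes from taking $H$ to be one edge at a root. Also, by
the definitions, $M\le1$ in (a) and $M\ge1$ in (b).

\item[(iii)] Put
\[
m:=\max(1,M),\qquad\delta:=\max\bigl(0,\ tp^{e_R(G)}-1\bigr),
\]
and note that $1+\delta\le t$. We shall prove that, for all
$0<p\le p_2$,
\begin{equation}\label{main}
p^{Cm}e^{-C\delta^2n^2}\le\P(X^R_G\ge t\mu)\le e^{-c(m+\delta^2n^2)}.
\end{equation}
This implies (a)--(c). In (b), $m=M$ and $\delta=0$. In (c),
$\log(1/p)=O(1)$, $\delta=\Theta(p-p_1)$, and $m=\Theta(n)$ by
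\eqref{Mbounds}. In (a), $m=1$; if $\delta>0$, then $p>p_1$, so $n$ is
bounded by \eqref{Mbounds}, and $\delta^2n^2=O(\log(1/p))$ because
$p\le p_2<1$.
\end{enumerate}

We need two more lemmas. The first serves the upper bound.

\begin{lemma}\label{Lcount}
Let $F$ be a graph, and let $S$ be a graph with $s\ge1$ edges and no
isolated vertices. There are at most $(2s)^{\gax(F)}$ homomorphisms
from $F$ to $S$.
\end{lemma}

\begin{proof}
Let $V(F)=[w]$. Assume that a homomorphism exists, and choose one,
$\psi$, uniformly at random. With entropy taken to the base $2s$, put
\[
x_i:=\Ent\bigl(\psi(i)\mid\psi(1),\dots,\psi(i-1)\bigr)\ge0.
\]
By the chain rule, the number of homomorphisms is $(2s)^{\sum_ix_i}$.
Each $\psi(i)$ takes at most $2s$ values, and so does the pair
$(\psi(i),\psi(j))$ when $ij\in E(F)$. Conditioning does not increase
entropy, so $x_i\le1$ and, for an edge $ij$ with $i<j$,
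\[
x_i+x_j\le\Ent\bigl(\psi(i)\bigr)+\Ent\bigl(\psi(j)\mid\psi(i)\bigr)
=\Ent\bigl(\psi(i),\psi(j)\bigr)\le1.
\]
Thus $x$ is a fractional independent set, and $\sum_ix_i\le\gax(F)$.
\end{proof}

The second serves the lower bound. It is stated for an arbitrary $\cH$,
in the notation of Section~\ref{S:hyp}.

\begin{lemma}\label{Ltilt}
Let $S\subseteq\Gamma$ and $p\le u\le1$. Let $\P'$ and $\E'$ refer to
the random set $S\cup\Gamma_u$ in place of $\Gamma_p$, with the
threshold $t\mu$ in $A$ unchanged. Then
\[
\P'(A)\ge\frac{\E'X-t\mu}{|\cH|}
\qquad\text{and}\qquad
\P(A)\ge p^{|S|}\exp\Bigl\{-\frac{N(u-p)^2}{p(1-p)}\Bigr\}\,\P'(A)^2.
\]
\end{lemma}

\begin{proof}
The first inequality follows from $X\le t\mu+|\cH|\mathbf 1_A$. The
density $W=d\P'/d\P$ is a product of independent factors, one for each
element of $\Gamma$. A factor has second moment $1/p$ if the element is
in $S$, and $1+(u-p)^2/(p(1-p))$ otherwise. By Cauchy--Schwarz,
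$\P'(A)^2=(\E W\mathbf 1_A)^2\le\P(A)\,\E W^2$, which gives the second
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
It remains to prove \eqref{main}, so let $0<p\le p_2$. Let
$\Gamma:=E(K_n)$. For an embedding $\phi$ and $H\subseteq G$, write
$\phi(H)\subseteq\Gamma$ for the image of $E(H)$. Let $\cH$ have one
edge $\phi(G)$ for each embedding $\phi$. All rooted copies arise from
equally many embeddings, so $X=|\cH[\Gamma_p]|$ is a constant multiple
of $X^R_G$. We may therefore work with $X$, and let $\mu$ and $A$ be as
in Section~\ref{S:hyp}. Note that $t\mu\le|\cH|$, so $\P(A)>0$.

If $\phi$ is a uniformly random embedding, then \eqref{gain} reads
\begin{equation}\label{gphi}
g(S)=\E_\phi\,p^{-|\phi(G)\cap S|}.
\end{equation}
The restriction of $\phi$ to any $w$ non-root vertices is uniform among
the injections into $[n]\setminus[r]$. The number of these injections
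lies between $(n/v(G))^w$ and $n^w$, since $n-v(G)+1\ge n/v(G)$.

\pfitem{Upper bound}
Take $S$ from Lemma~\ref{Lmax} with $\lambda=\sqrt t$, and let
$s:=|S|$. Since $g(S)>1$, we have $s\ge1$. Let $H\subseteq G$ have at
least one edge and no isolated vertices. If $\phi(H)\subseteq S$, then
$\phi$ restricts to a homomorphism from $H-R$ to the graph formed by
the edges in $S$. Hence, by Lemma~\ref{Lcount},
\[
p^{-e(H)}\,\P_\phi\bigl(\phi(H)\subseteq S\bigr)
=O\Bigl(\frac{(2s)^{\gax(H-R)}}{\Psi_H}\Bigr)
=O\Bigl(\Bigl(\frac{2s}M\Bigr)^{\gax(H-R)}\Bigr).
\]
The edges of $G$ that $\phi$ sends into $S$, if there are any, form one
such $H$. So, by \eqref{gphi}, the left hand sides sum over $H$ to at
least $g(S)-1\ge\sqrt t-1$. This forces $s=\Omega(M)$. Thus
$s=\Omega(m)$, and
\begin{equation}\label{up1}
\P(A)\le t^{-s/(2k)}\le e^{-\Omega(m)}.
\end{equation}

Suppose now that $\delta>0$, so that $p>p_1$, and take a new $S$ from
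Lemma~\ref{Lmax} with $\lambda=\sqrt{1+\delta}$. With probability
$1-O(|S|/n^2)$, no edge of $G-R$ is sent into $S$, and then
$p^{-|\phi(G)\cap S|}\le p^{-e_R(G)}=t/(1+\delta)$. In any case
$p^{-|\phi(G)\cap S|}\le p_1^{-k}=O(1)$. Therefore
\[
\frac t{\sqrt{1+\delta}}\le g(S)\le\frac t{1+\delta}+O(|S|/n^2).
\]
As $\delta<t$, it follows that $|S|=\Omega(\delta n^2)$ and
\begin{equation}\label{up2}
\P(A)\le(1+\delta)^{-|S|/(2k)}\le e^{-\Omega(\delta^2n^2)}.
\end{equation}
The smaller of the bounds \eqref{up1} and \eqref{up2} gives the upper
bound in \eqref{main}.

\pfitem{Lower bound}
Suppose first that $n-r\ge3t\,v(G)m$. Let $H$ attain the minimum
defining $M$, and let $x$ be an optimal fractional independent set in
$H-R$. There is room in $[n]\setminus[r]$ for disjoint sets $U_i$,
$i\in V(H-R)$, with $|U_i|=\ceil{2tm^{x_i}}\le3tm^{x_i}$. Let $S$
consist of all pairs between $U_i$ and $U_j$ for $ij\in E(H-R)$, and
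all pairs between $[r]$ and $\bigcup_iU_i$. Then $|S|=O(m)$. If
$\phi(i)\in U_i$ for every $i$, then $\phi(H)\subseteq S$. Hence, by
\eqref{gphi},
\[
g(S)\ge p^{-e(H)}\,\frac{\prod_i|U_i|}{n^{v(H-R)}}
\ge\frac{2t\,m^{\gax(H-R)}}{\Psi_H}\ge2t.
\]
Lemma~\ref{Ltilt} with $u=p$ gives $\P'(A)\ge t\mu/|\cH|\ge p^k$, and
then $\P(A)\ge p^{|S|+2k}\ge p^{O(m)}$.

In the remaining case $n=O(m)$. Let $S$ consist of all pairs between
$[r]$ and $[n]\setminus[r]$, and apply Lemma~\ref{Ltilt} with
\[
u:=\min\bigl\{1,\ (1+\delta)(1+1/n)p\bigr\}.
\]
Here $\E'X=|\cH|u^f$, where $f:=e(G-R)$. If $u^f=1$, then $X=|\cH|$
almost surely under $\P'$, so $\P'(A)=1$. Otherwise $f\ge1$ and $u<1$,
so
\[
u^f\ge(1+\delta)(1+1/n)p^f\ge(1+1/n)\,tp^k,
\]
that is, $\E'X\ge(1+1/n)t\mu$. Either way, $\P'(A)\ge p^k/n$. Since
$u-p\le p(\delta+t/n)$ and $p\le p_2<1$, the lemma yields
\[
\P(A)\ge p^{rn+2k}\,n^{-2}
\exp\Bigl\{-\frac{(\delta n+t)^2}{1-p_2}\Bigr\}
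\ge p^{O(n)}e^{-O(\delta^2n^2)}.
\]
As $n=O(m)$, this is the lower bound in \eqref{main}.
\end{proof}

\subsection{Remarks}

\begin{remark}
For fixed $p$, inequality \eqref{main} shows that the tail probability
is $e^{-\Theta(n)}$ if $0<p\le p_1$, and $e^{-\Theta(n^2)}$ if
$p_1<p\le p_2$, as in \cite[Corollary 3.2]{JR}. The jump can be read
off from the gain. The edges at the roots can raise $g$ to
$p^{-e_R(G)}$ and no further, and this is less than $t$ exactly when
$p>p_1$. Each of the other edges adds only $O(n^{-2})$.
\end{remark}

\begin{remark}
The factor $\log(1/p)$ between the two exponents is the same as in
\cite{JR}, and our argument does not reduce it. It is the difference
between the constant price $\frac1k\log\lambda$ charged for an element
of $S$ in Lemma~\ref{Lmax} and the cost $\log(1/p)$ of planting that
element in Lemma~\ref{Ltilt}.
\end{remark}

\end{document}
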